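\documentclass{amsart}
\usepackage{amsmath, amssymb, hyperref}
\usepackage[margin=1.5in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\jb}[1]{\langle #1 \rangle}

\title{Eigenfunction triple products and Plancherel's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wyman showed that the squared triple products $|\langle e_i e_j, e_k\rangle|^2$ of Laplace eigenfunctions on a closed Riemannian manifold, summed over frequency windows of unit size, count Euclidean triangles whose sides are the three frequencies, and that they decay rapidly where no such triangle exists. His argument rests on the clean composition calculus of Fourier integral operators. We give a short proof of both statements, with the same hypotheses and the same remainder, from the Hadamard parametrix and Plancherel's theorem in a tangent space. The proof also shows that if the frequencies of two eigenfunctions add up to at most $\Lambda$, then their product has negligible mass above frequency $\Lambda + \Lambda^\epsilon$.
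\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem}

Let $M$ be a closed Riemannian manifold of dimension $n \geq 2$. Fix an orthonormal basis $e_1, e_2, \ldots$ of $L^2(M)$ with
\[
	\Delta e_j = -\lambda_j^2 e_j, \qquad \lambda_j \geq 0.
\]
The coefficients of $e_i e_j$ in this basis are the \emph{triple products} $\langle e_i e_j, e_k \rangle$. One would like to know how their size depends on the frequencies $\lambda_i$, $\lambda_j$, and $\lambda_k$.

The first results gave exponential decay in $\lambda_k$ with the other two factors fixed. They are due to Sarnak \cite{Sarnak} and to Bernstein and Reznikov \cite{BR} for hyperbolic manifolds, and to Zelditch \cite{Zelditch} for analytic metrics. Charron and Pagano \cite{CP} let all three frequencies vary. Greilhuber and Speciel \cite{GS} recently characterized analytic metrics by exponential decay in the amount by which the frequencies violate the triangle inequality. For smooth metrics, Lu, Sogge, and Steinerberger \cite{LSS} proved rapid decay once $\lambda_k \geq \max(\lambda_i,\lambda_j)^{1+\epsilon}$.

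This paper is about two theorems of Wyman \cite{Wyman} in the smooth setting. One gives rapid decay when the frequencies are far from being the sides of a triangle. The other, which is the harder one, is an asymptotic formula when they are the sides of a nondegenerate triangle. Wyman obtains the formula by composing a threefold product of half-wave operators with distributions conormal to the diagonal of $M^3$, and computing the symbol with the clean calculus of Duistermaat and Guillemin \cite{DG}. Wyman, Xi, and Zhang \cite{WXZ} have extended both theorems to more factors. They derive rapid decay by a short nonstationary phase argument, but their proof of the asymptotic formula again goes through the clean calculus.

We prove both theorems without Fourier integral operators, wavefront sets, half-densities, or stationary phase. We take for granted only the Gauss lemma, finite propagation speed and Duhamel's formula for the wave equation, Sobolev embedding, and polynomial bounds on $\|e_j\|_\infty$ and on the eigenvalue counting function.

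\subsection{Triangles in the tangent space}

With the convention $\hat u(\xi) = \int e^{-i v \cdot \xi} u(v) \, dv$, Plancherel's theorem gives
\begin{equation}\label{plancherel}
	\int_{\R^n} u_1 u_2 u_3 \, dv = (2\pi)^{-2n} \iint \hat u_1(\xi) \, \hat u_2(\eta) \, \hat u_3(-\xi-\eta) \, d\xi \, d\eta
\end{equation}
for Schwartz functions on $\R^n$. The vectors $\xi$, $\eta$, $-\xi-\eta$ close up to a triangle with side lengths
\[
	F(\xi,\eta) = (|\xi|, |\eta|, |\xi+\eta|).
\]
This is the only way in which triangles enter our argument.

\begin{example}
Let $f_1,f_2,f_3$ be even Schwartz functions, and let $u_j$ be the convolution kernel of $f_j(\sqrt{-\Delta})$ on $\R^n$, so that $\hat u_j(\xi) = f_j(|\xi|)$. Then \eqref{plancherel} reads
\[
	\int_{\R^n} u_1 u_2 u_3 \, dv = (2\pi)^{-2n} \iint (f_1 \otimes f_2 \otimes f_3)(F(\xi,\eta)) \, d\xi \, d\eta.
\]
If $f_j$ is a bump at $\pm\tau_j$, the right side measures the triangles with sides close to $\tau_1,\tau_2,\tau_3$.
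\end{example}

On $M$, a weighted sum of squared triple products is likewise the integral of a product of three kernels. In normal coordinates each kernel is, to leading order, the Euclidean one times a smooth amplitude equal to $1$ at the origin. The Euclidean kernels are radial, so the amplitudes can be averaged to a single radial function and absorbed into the third kernel. This changes the shape of the bump $f_3$, but barely changes its position or its mass. The number of triangles varies so slowly that position and mass are all that matter.

The tools here are classical. The parametrix is Hadamard's \cite{Hadamard}, and its use with smoothed spectral projections is standard; see \cite{Berard, HormanderIII, Sogge}. Integrals of products of such kernels are also familiar from the theory of random waves, where Grotto, Maini, and Todino \cite{GMT} relate them, on spheres and in Euclidean space, to densities of short random walks. Our contribution is the reduction just described.

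\subsection{Statement of results}

Following \cite{Wyman}, we collect the triple products in the measure
\[
	\mu = \sum_{i,j,k} |\langle e_i e_j, e_k \rangle|^2 \, \delta_{(\lambda_i,\lambda_j,\lambda_k)}
\]
on $\R^3$. We write $\jb{s} = 1 + |s|$, and we denote the image of $F$ by
\[
	T = \{ s \in \R^3 : s_1 \leq s_2 + s_3, \ s_2 \leq s_1 + s_3, \ s_3 \leq s_1 + s_2 \}.
\]

\begin{definition}[\cite{Wyman}]
A closed cone in $\R^3 \setminus 0$ is \emph{triangle-good} if it lies in the interior of $T$, and \emph{triangle-bad} if it is disjoint from $T$.
\end{definition}

We begin with rapid decay.

\begin{theorem}\label{bad}
For every $N \geq 0$ and all $\tau \in \R^3$,
\begin{equation}\label{uniform bound}
	\mu(\tau + [0,1]^3) \leq C_N \jb{\tau}^{2n+1} \jb{\dist(\tau,T)}^{-N}.
\end{equation}
In particular, if $\Gamma$ is triangle-bad, then $\mu(\tau + [0,1]^3) \leq C_{\Gamma,N} |\tau|^{-N}$ for $\tau \in \Gamma$.
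\end{theorem}

The second assertion is Wyman's. It follows from the first because $\dist(\tau,T) \geq c_\Gamma |\tau|$ on $\Gamma$. We have not seen \eqref{uniform bound} stated before. It is a smooth counterpart of the exponential bound in \cite{GS}, and it lowers the threshold $(1+\epsilon)\Lambda$ of \cite{Wyman, WXZ} as follows.

\begin{corollary}
Let $0 < \epsilon \leq 1$ and $N \geq 0$. If $\Lambda \geq 1$ and $\lambda_i + \lambda_j \leq \Lambda$, then
\[
	\sum_{\lambda_k \geq \Lambda + \Lambda^\epsilon} |\langle e_i e_j, e_k \rangle|^2 \leq C_{\epsilon,N} \Lambda^{-N}.
\]
\end{corollary}

\begin{proof}
For $m = 0,1,\ldots$ put $d_m = \Lambda^\epsilon + m$ and $\tau = (\lambda_i,\lambda_j,\Lambda + d_m)$. Then $\dist(\tau,T) \geq d_m/\sqrt 3$ and $\jb{\tau} \leq 4 d_m^{1/\epsilon}$. By \eqref{uniform bound}, the terms with $\lambda_k \in [\tau_3,\tau_3+1]$ contribute $O(d_m^{-N'})$ for every $N'$. Take $N' = 2 + N/\epsilon$ and sum over $m$.
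\end{proof}

Over the interior of $T$ the map $F$ is a proper submersion, so the pushforward of Lebesgue measure under $F$ has a continuous density there. Its value at $\tau$ is the \emph{Leray measure} of the fiber,
\[
	\vol F^{-1}(\tau) = \iint \delta(F(\xi,\eta) - \tau) \, d\xi \, d\eta.
\]
We abbreviate this to $L(\tau)$, and put $L = 0$ off the interior of $T$. The main theorem is the following.

\begin{theorem}[Wyman]\label{good}
Suppose $\rho \in \mathcal S(\R^3)$ satisfies $\int \rho = 1$ and $\supp \hat\rho \subset (-\inj M, \inj M)^3$. On each triangle-good cone $\Gamma$,
\[
	\rho * \mu(\tau) = (2\pi)^{-2n} \vol M \vol F^{-1}(\tau) + O(\jb{\tau}^{2n-4}),
\]
with a constant depending only on $M$, $\Gamma$, and $\rho$.
\end{theorem}

The main term was also evaluated in \cite{Wyman}. We include the calculation in Section \ref{LERAY}.

\begin{proposition}\label{leray}
For $s$ in the interior of $T$, let $\area(s)$ be the area of the triangle with sides $s_1,s_2,s_3$. Then
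\[
	L(s) = \vol S^{n-1} \vol S^{n-2} \, s_1 s_2 s_3 \, (2\area(s))^{n-3}.
\]
Thus $L$ is smooth there and homogeneous of degree $2n-3$. Moreover,
\begin{equation}\label{pushforward}
	\iint G(F(\xi,\eta)) \, d\xi \, d\eta = \int_{\R^3} G(s) L(s) \, ds
\end{equation}
whenever $G \circ F$ is integrable.
\end{proposition}

\section{Setup for Theorems \ref{bad} and \ref{good}}

The mass of $\mu$ at a point does not depend on the choice of orthonormal bases in the eigenspaces, so we take the $e_j$ to be real. The bound $|\langle e_i e_j, e_k\rangle| \leq \|e_i\|_\infty$ shows that $\mu$ is tempered. We write $A \lesssim B$ when $A \leq CB$ with $C$ independent of the frequency parameters and of the base point $x$ introduced below. We often use the inequality $\jb{a+b} \leq \jb{a}\jb{b}$.

Fix $0 < \ell < \inj M$ and a real, even Schwartz function $\chi$ with $\supp \hat\chi \subset [-\ell,\ell]$. For $\lambda \geq 0$ let
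\begin{equation}\label{def f}
	f_\lambda(\sigma) = \chi(\lambda - \sigma) + \chi(-\lambda - \sigma) = \frac1\pi \int \hat\chi(t) \cos(\lambda t) \cos(\sigma t) \, dt.
\end{equation}
With $P = \sqrt{-\Delta}$, the operator $f_\lambda(P)$ has kernel
\[
	K_\lambda(x,y) = \sum_j f_\lambda(\lambda_j) e_j(x) e_j(y).
\]
By \eqref{def f} and finite propagation speed, $K_\lambda$ vanishes when $d(x,y) > \ell$. Its Euclidean analogue is the radial Schwartz function $\phi_\lambda$ on $\R^n$ with $\hat\phi_\lambda(\xi) = f_\lambda(|\xi|)$.

Given $x \in M$, identify $T_xM$ isometrically with $\R^n$. In the normal coordinates $y = \exp_x v$, $|v| < \inj M$, the volume element is $\Theta(v)\,dv$ with $\Theta(0) = 1$. Put
\[
	h_\lambda(v) = \Theta(v)^{1/3} K_\lambda(x,\exp_x v),
\]
extended by zero to $\R^n$. We suppress the dependence on $x$. For $\tau \in [0,\infty)^3$, multiplying out the three eigenfunction expansions gives
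\begin{equation}\label{key identity}
\begin{split}
	I(\tau) &:= \int f_{\tau_1}(s_1) f_{\tau_2}(s_2) f_{\tau_3}(s_3) \, d\mu(s) \\
	&= \int_M \int_M K_{\tau_1} K_{\tau_2} K_{\tau_3} \, dV(y) \, dV(x)
	= \int_M \left( \int_{\R^n} h_{\tau_1} h_{\tau_2} h_{\tau_3} \, dv \right) dV(x).
\end{split}
\end{equation}
We estimate the inner integral for each $x$ separately.

\begin{definition}
A family $u_\lambda$, $\lambda \geq 0$, of Schwartz functions on $\R^n$ is \emph{localized} if
\[
	|\hat u_\lambda(\xi)| \lesssim \jb{|\xi| - \lambda}^{-N} \qquad \text{for every $N$.}
\]
\end{definition}

For instance, $\phi_\lambda$ is localized.

\begin{lemma}\label{localized}
Let $u_\lambda$, $u'_\lambda$, and $u''_\lambda$ be localized.
\begin{enumerate}
\item The family $a u_\lambda$ is localized, uniformly for $a$ in bounded subsets of $C_c^\infty(\R^n)$.
\item For every $N$ and all $\tau \in [0,\infty)^3$,
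\[
	\left| \int_{\R^n} u_{\tau_1} u'_{\tau_2} u''_{\tau_3} \, dv \right| \lesssim \iint \jb{F(\xi,\eta) - \tau}^{-N} \, d\xi \, d\eta.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), write $\widehat{a u_\lambda}(\xi) = (2\pi)^{-n} \int \hat a(\zeta) \hat u_\lambda(\xi - \zeta) \, d\zeta$ and use
\[
	\jb{|\xi - \zeta| - \lambda}^{-N} \leq \jb{\zeta}^N \jb{|\xi| - \lambda}^{-N}.
\]
Part (2) follows from \eqref{plancherel} and $\prod_j \jb{s_j - \tau_j} \geq \jb{s - \tau}$.
\end{proof}

All we need to know about $M$ is contained in the next proposition. It is proved in Section \ref{KERNEL}.

\begin{proposition}\label{kernel}
We can write
\[
	h_\lambda = a \phi_\lambda + \jb{\lambda}^{-1} r_\lambda,
\]
where $r_\lambda$ is localized and $a$ is independent of $\lambda$, with $a(0) = 1$. As $x$ varies, $a$ stays in a bounded subset of $C_c^\infty(\R^n)$. In particular, $h_\lambda$ is localized.
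\end{proposition}

The first theorem follows at once.

\begin{proof}[Proof of Theorem \ref{bad}]
Take $\chi \geq 0$ with $\chi \geq 1$ on $[-1,1]$. One choice is $\chi(\sigma) = 2\psi(\epsilon\sigma)^2$, where $\psi$ is real and even, $\psi(0) = 1$, $\hat\psi \in C_c^\infty$, and $\epsilon$ is small. We may assume that $\tau + [0,1]^3$ contains a point $\tau' \in [0,\infty)^3$, since otherwise the cube has no mass. Then $\mu(\tau + [0,1]^3) \leq I(\tau')$. By \eqref{key identity}, Proposition \ref{kernel}, and Lemma \ref{localized},
\begin{align*}
	I(\tau') &\lesssim \iint \jb{F(\xi,\eta) - \tau}^{-N-2n-1} \, d\xi \, d\eta \\
	&\leq \jb{\dist(\tau,T)}^{-N} \jb{\tau}^{2n+1} \iint \jb{F(\xi,\eta)}^{-2n-1} \, d\xi \, d\eta.
\end{align*}
The last integral converges because $|F(\xi,\eta)| \geq |(\xi,\eta)|$.
\end{proof}

\section{An Averaging Lemma and the Proof of Theorem \ref{good}}

Let $c > 0$. If $|s - \tau| \geq c|\tau|$, then both $\jb{s}$ and $\jb{\tau}$ are $\lesssim \jb{s - \tau}$. So if $m$ is a positive measure on $\R^3$ with $\int \jb{s}^{-p} \, dm < \infty$, where $p \geq 0$, then
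\begin{equation}\label{tail}
	\int_{|s - \tau| \geq c|\tau|} \jb{s - \tau}^{-N} \, dm(s) \lesssim \jb{\tau}^{p - N} \qquad \text{for } N \geq p.
\end{equation}
The next lemma says that an average of $L$ at unit scale depends only on the position and the mass of the averaging function.

\begin{lemma}\label{averaging}
Let $p \geq 5$, and let $U$ be a function on $\R^3$ with $\int \jb{s}^{-p} |U(s)| \, ds < \infty$. Suppose there is a constant $\kappa$ such that $U(s) = \kappa L(s) + O(\jb{s}^{2n-4})$ on every triangle-good cone. If $\Gamma$ is triangle-good, $\tau \in \Gamma$, and $|G(s)| \leq \jb{s - \tau}^{-p}$, then
\[
	\int G U \, ds = \kappa L(\tau) \int G \, ds + O(\jb{\tau}^{2n-4}),
\]
uniformly in $\tau$ and $G$.
\end{lemma}

\begin{proof}
Choose $0 < c < 1$ so that the balls $|s - \tau| \leq c|\tau|$, $\tau \in \Gamma$, all lie in one triangle-good cone. On that cone $|\nabla L(s)| \lesssim |s|^{2n-4}$ by homogeneity. Hence
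\[
	|U(s) - \kappa L(\tau)| \lesssim \jb{\tau}^{2n-4} \jb{s - \tau} \qquad \text{for } |s - \tau| \leq c|\tau|,
\]
and the ball contributes $O(\jb{\tau}^{2n-4})$ to $\int G(s) (U(s) - \kappa L(\tau)) \, ds$. Outside the ball, apply \eqref{tail} to the measures $|U|\,ds$ and $ds$. It shows that the integral of $|GU|$ is $O(1)$ and the integral of $|G|$ is $O(\jb{\tau}^{-1})$. Since $L(\tau) \lesssim \jb{\tau}^{2n-3}$ and $n \geq 2$, the lemma follows.
\end{proof}

By \eqref{pushforward}, the lemma applies to $U = L$ with $\kappa = 1$ and $p = 2n+1$. In particular,
\begin{equation}\label{count}
	\iint \jb{F(\xi,\eta) - \tau}^{-2n-1} \, d\xi \, d\eta \lesssim \jb{\tau}^{2n-3} \qquad \text{for } \tau \in \Gamma.
\end{equation}

\begin{proof}[Proof of Theorem \ref{good}]
The support of $\hat\rho$ is compact in the open cube. We can therefore choose $\ell$ and $\chi$ so that $\rho_0 = \chi \otimes \chi \otimes \chi$ satisfies $\hat\rho_0 = 1$ on $\supp\hat\rho$, and $\hat\chi(0) = 1$. Then
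\[
	\rho * \rho_0 = \rho \qquad \text{and} \qquad \int_0^\infty f_\lambda(\sigma) \, d\sigma = \int_\R \chi = 1.
\]
Let $\Gamma$ be any triangle-good cone, and let $\tau \in \Gamma$ with $|\tau| \geq 1$. Each $\tau_j$ is then comparable to $|\tau|$.

\emph{Step 1: Euclidean kernels.} Insert Proposition \ref{kernel} into the inner integral in \eqref{key identity} and multiply out. Each term containing some $r_{\tau_j}$ is $O(|\tau|^{-1})$ times the integral of a product of three localized functions. By Lemma \ref{localized} and \eqref{count},
\[
	\int h_{\tau_1} h_{\tau_2} h_{\tau_3} \, dv = \int a^3 \phi_{\tau_1} \phi_{\tau_2} \phi_{\tau_3} \, dv + O(|\tau|^{2n-4}).
\]

\emph{Step 2: Absorbing the amplitude.} The $\phi_{\tau_j}$ are radial, so we may replace $a^3$ by its average $b$ over the orthogonal group. The function $b\phi_{\tau_3}$ is radial and localized. Its Fourier transform is therefore $g(|\xi|)$, where $|g(\sigma)| \lesssim \jb{\sigma - \tau_3}^{-N}$ for $\sigma \geq 0$ and every $N$. By \eqref{plancherel} and \eqref{pushforward},
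\begin{equation}\label{main term}
	\int a^3 \phi_{\tau_1} \phi_{\tau_2} \phi_{\tau_3} \, dv = (2\pi)^{-2n} \int_{[0,\infty)^3} f_{\tau_1}(s_1) f_{\tau_2}(s_2) g(s_3) \, L(s) \, ds.
\end{equation}

We next find the mass of $g$. Since $b(0) = 1$, the functions $b\phi_{\tau_3}$ and $\phi_{\tau_3}$ agree at the origin. By Fourier inversion this means that $\int_0^\infty (g - f_{\tau_3}) \, \sigma^{n-1} \, d\sigma = 0$. Consequently
\[
	\int_0^\infty g \, d\sigma - 1 = \int_0^\infty (g - f_{\tau_3}) \left( 1 - \frac{\sigma^{n-1}}{\tau_3^{n-1}} \right) d\sigma = O(|\tau|^{-1}),
\]
because the last factor in the integrand is $O(\tau_3^{-1} \jb{\sigma - \tau_3}^{n-1})$.

So the function multiplying $L$ in \eqref{main term} is $O(\jb{s - \tau}^{-2n-1})$, and its integral over the octant is $1 + O(|\tau|^{-1})$. Lemma \ref{averaging} shows that \eqref{main term} equals $(2\pi)^{-2n} L(\tau) + O(|\tau|^{2n-4})$. Integrating over $x$ gives
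\begin{equation}\label{I asymptotics}
	I(\tau) = \kappa L(\tau) + O(|\tau|^{2n-4}), \qquad \kappa = (2\pi)^{-2n} \vol M.
\end{equation}

\emph{Step 3: From $\chi$ to $\rho$.} Let $U = \rho_0 * \mu$, a continuous function of polynomial growth. By \eqref{def f},
\[
	I(\tau) = \sum U(\pm\tau_1,\pm\tau_2,\pm\tau_3),
\]
summed over the eight choices of signs. A point with at least one minus sign is at distance $\gtrsim |\tau|$ from the octant carrying $\mu$, so its term is $O(1)$ by \eqref{tail}. Thus \eqref{I asymptotics} holds with $U$ in place of $I$. Since $\Gamma$ was arbitrary and $U$ is bounded on the unit ball, $U$ satisfies the hypotheses of Lemma \ref{averaging} for some $p$. Apply that lemma to a constant multiple of $G(s) = \rho(\tau - s)$. It gives
\[
	\rho * \mu(\tau) = \rho * U(\tau) = \kappa L(\tau) + O(\jb{\tau}^{2n-4}) \qquad \text{for all } \tau \in \Gamma. \qedhere
\]
\end{proof}

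\section{The Kernel Estimate of Proposition \ref{kernel}}\label{KERNEL}

The operator $D = -\frac{1}{2\sigma} \frac{d}{d\sigma}$ preserves smooth even functions $f$ on $\R$, and
\begin{equation}\label{D bound}
	|D^\nu f(\sigma)| \leq C_\nu \jb{\sigma}^{-\nu} \|f\|_{C^{2\nu}([\sigma-1,\sigma+1])} \qquad \text{for } \sigma \geq 0.
\end{equation}
For $\sigma \geq 1$ this follows by expanding $D^\nu$. For $\sigma \leq 1$ it follows by iterating $Df(\sigma) = -\frac12 \int_0^1 f''(\theta\sigma) \, d\theta$.

For $\nu = 0,1,\ldots$ let $E_\nu(t,\cdot)$ be the radial distribution on $\R^n$ with Fourier transform
\[
	\hat E_\nu(t,\xi) = D^\nu \cos(t\sigma) \big|_{\sigma = |\xi|}.
\]
We use the Hadamard parametrix in the following form. A proof is given in Appendix \ref{HADAMARD}.

\begin{lemma}[Hadamard]\label{hadamard}
There are smooth functions $w_0 = \Theta^{-1/2}, w_1, w_2, \ldots$ on $|v| < \inj M$ with the following property. For each $N$ there is a $J$ such that
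\[
	\cos(tP)(x,\exp_x v) = \sum_{\nu = 0}^J w_\nu(v) E_\nu(t,v) + R(t,v) \qquad \text{for } |t|, |v| < \inj M,
\]
with $R$ of class $C^N$. The $E_\nu$ and $R$ are supported in $|v| \leq |t|$. On compact sets, the derivatives of the $w_\nu$ and the $C^N$ norm of $R$ are bounded uniformly in $x$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{kernel}]
Fix a smooth cutoff supported in $|v| < \inj M$ and equal to $1$ near $|v| \leq \ell$. Let $a_\nu$ be its product with $\Theta^{1/3} w_\nu$, and put $a = a_0$. Then $a(0) = 1$. We must show that, for each $N$, the Fourier transform of $h_\lambda - a\phi_\lambda$ is
\begin{equation}\label{goal}
	O\big( \jb{\lambda}^{-1} \jb{|\xi| - \lambda}^{-N} \big).
\end{equation}

Take $J$ in Lemma \ref{hadamard} so that $R \in C^{N+1}$. Multiply the expansion by $\pi^{-1} \hat\chi(t) \cos(\lambda t) \Theta^{1/3}$ and integrate in $t$. By \eqref{def f},
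\[
	h_\lambda - a\phi_\lambda = \sum_{\nu = 1}^J a_\nu \phi_{\lambda,\nu} + \frac1\pi \int \cos(\lambda t) \, \hat\chi(t) \, \Theta^{1/3} R(t,\cdot) \, dt,
\]
where $\hat\phi_{\lambda,\nu}(\xi) = (D^\nu f_\lambda)(|\xi|)$. For $\nu \geq 1$, $\sigma \geq 0$, and every $N'$, \eqref{D bound} gives
\[
	|D^\nu f_\lambda(\sigma)| \lesssim \jb{\sigma}^{-1} \jb{\sigma - \lambda}^{-N'-1} \leq \jb{\lambda}^{-1} \jb{\sigma - \lambda}^{-N'}.
\]
So $\jb{\lambda} \phi_{\lambda,\nu}$ is localized, and by Lemma \ref{localized} each term in the sum obeys \eqref{goal}. Finally, $\hat\chi \, \Theta^{1/3} R$ is a compactly supported $C^{N+1}$ function on $\R^{1+n}$. Its Fourier transform at $(\pm\lambda,\xi)$ is $O((1 + \lambda + |\xi|)^{-N-1})$, so the last term obeys \eqref{goal} as well.
\end{proof}

\section{The Volume Formula of Proposition \ref{leray}}\label{LERAY}

Let $s_1 = |\xi|$ and $s_2 = |\eta|$, and let $\theta$ be the angle between $\xi$ and $\eta$. Outside a null set, $s_1, s_2 > 0$ and $0 < \theta < \pi$. In polar coordinates,
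\[
	\iint G(F(\xi,\eta)) \, d\xi \, d\eta = \vol S^{n-1} \vol S^{n-2} \iiint G(s) \, (s_1 s_2)^{n-1} \sin^{n-2}\theta \, d\theta \, ds_1 \, ds_2,
\]
where $s_3^2 = s_1^2 + s_2^2 + 2 s_1 s_2 \cos\theta$. The substitution $(s_1,s_2,\theta) \mapsto s$ is a diffeomorphism onto the interior of $T$, and $|d\theta| = s_3 (s_1 s_2 \sin\theta)^{-1} \, ds_3$. The pushforward of Lebesgue measure therefore has the density
\[
	\vol S^{n-1} \vol S^{n-2} \, s_1 s_2 s_3 \, (s_1 s_2 \sin\theta)^{n-3}.
\]
Since $s_1 s_2 \sin\theta = 2\area(s)$, this proves both the formula for $L$ and \eqref{pushforward}. \qed

\appendix

\section{Construction of the Hadamard Parametrix}\label{HADAMARD}

We prove Lemma \ref{hadamard} by the classical argument; compare \cite[\S 17.4]{HormanderIII} and \cite{Berard, Sogge}. Here $\nabla$, $\Delta_0$, and the dot product are Euclidean, while $\Delta$ is the Laplacian of $M$ in normal coordinates.

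\subsection{The Euclidean distributions}

The wave kernel $E_0$ is supported in $|v| \leq |t|$. The identity $D\cos(t\sigma) = \frac t2 \int_0^t \cos(t'\sigma) \, dt'$ gives $E_{\nu+1}(t) = \frac t2 \int_0^t E_\nu(t') \, dt'$, so the same is true of every $E_\nu$. At $t = 0$, the Cauchy data of $E_0$ are $(\delta_0,0)$, and those of the other $E_\nu$ vanish.

In the variable $z = |\xi|^2$ we have $\hat E_\nu = (-\partial_z)^\nu \cos(t\sqrt z)$. Differentiating the equation $(\partial_t^2 + z)\cos(t\sqrt z) = 0$ in $z$, and using $\nabla_\xi = 2\xi\,\partial_z$, we obtain
\begin{equation}\label{E identities}
	(\partial_t^2 - \Delta_0) E_\nu = \nu E_{\nu-1} \quad \text{and} \quad \nabla E_\nu = -\frac v2 E_{\nu-1} \qquad \text{for } \nu \geq 1.
\end{equation}
By \eqref{D bound}, $|\partial_t^j \hat E_\nu| \lesssim \jb{\xi}^{j-\nu}$ for bounded $t$. Hence $E_\nu$ is of class $C^m$ in $(t,v)$ when $\nu > m + n$.

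\subsection{The transport equations}

By the Gauss lemma, the Riemannian and Euclidean gradients of a smooth radial function $E$ coincide. Therefore
\[
	\Delta(wE) = w\,\Delta_0 E + (2\nabla w + w \nabla\log\Theta) \cdot \nabla E + (\Delta w) E
\]
for smooth $w$. By mollification this also holds for radial distributions $E$. The middle term vanishes for $w = w_0 = \Theta^{-1/2}$, so
\[
	(\partial_t^2 - \Delta)(w_0 E_0) = -(\Delta w_0) E_0.
\]
For $\nu \geq 1$, \eqref{E identities} gives
\[
	(\partial_t^2 - \Delta)(w_\nu E_\nu) = \Theta^{-1/2} \big[ (\nu + v \cdot \nabla)(\Theta^{1/2} w_\nu) \big] E_{\nu-1} - (\Delta w_\nu) E_\nu.
\]
Define recursively
\[
	w_\nu(v) = \Theta(v)^{-1/2} \int_0^1 \theta^{\nu-1} \, (\Theta^{1/2} \Delta w_{\nu-1})(\theta v) \, d\theta.
\]
Then the coefficient of $E_{\nu-1}$ above is $\Delta w_{\nu-1}$, and the sum over $0 \leq \nu \leq J$ telescopes.

For $|t| < \inj M$ we regard each $w_\nu E_\nu$ as a distribution on $M$, extended by zero. The difference $R = \cos(tP)(x,\cdot) - \sum_{\nu \leq J} w_\nu E_\nu$ has zero Cauchy data and satisfies
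\[
	(\partial_t^2 - \Delta) R = q, \qquad q = (\Delta w_J) E_J.
\]
It is supported in $|v| \leq |t|$ by finite propagation speed. If $J > m + n$, then $q \in C^m$. Duhamel's formula
\[
	R(t) = \int_0^t \frac{\sin((t-t')P)}{P} \, q(t') \, dt',
\]
together with the equation, shows that $\partial_t^j R$ is continuous in $t$ with values in $H^{m-j}(M)$ for $0 \leq j \leq m$. By Sobolev embedding, $R \in C^N$ once $m > N + n/2$.

Finally, $\Theta$ and the $w_\nu$ depend smoothly on $x$ and on the orthonormal frame chosen at $x$. The frame bundle is compact, so all the bounds are uniform. \qed

\begin{thebibliography}{99}

\bibitem{Berard}
P.~B\'erard, \emph{On the wave equation on a compact Riemannian manifold without conjugate points}, Math. Z. \textbf{155} (1977), 249--276.

\bibitem{BR}
J.~Bernstein and A.~Reznikov, \emph{Analytic continuation of representations and estimates of automorphic forms}, Ann. of Math. (2) \textbf{150} (1999), 329--352.

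\bibitem{CP}
P.~Charron and F.~Pagano, \emph{On the concentration of the Fourier coefficients for products of Laplace-Beltrami eigenfunctions on real-analytic manifolds}, arXiv:2403.18663.

\bibitem{DG}
J.~J. Duistermaat and V.~W. Guillemin, \emph{The spectrum of positive elliptic operators and periodic bicharacteristics}, Invent. Math. \textbf{29} (1975), 39--79.

\bibitem{GS}
J.~Greilhuber and R.~Speciel, \emph{Inferring geometric structure from eigenfunction triple products}, arXiv:2611.03619.

\bibitem{GMT}
F.~Grotto, L.~Maini, and A.~P. Todino, \emph{Fluctuations of polyspectra in spherical and Euclidean random wave models}, arXiv:2303.09506.

\bibitem{Hadamard}
J.~Hadamard, \emph{Lectures on Cauchy's Problem in Linear Partial Differential Equations}, Yale University Press, 1923.

\bibitem{HormanderIII}
L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III}, Springer, 1985.

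\bibitem{LSS}
J.~Lu, C.~D. Sogge, and S.~Steinerberger, \emph{Approximating pointwise products of Laplacian eigenfunctions}, J. Funct. Anal. \textbf{277} (2019), 3271--3282.

\bibitem{Sarnak}
P.~Sarnak, \emph{Integrals of products of eigenfunctions}, Internat. Math. Res. Notices (1994), no.~6, 251--260.

\bibitem{Sogge}
C.~D. Sogge, \emph{Hangzhou Lectures on Eigenfunctions of the Laplacian}, Annals of Mathematics Studies 188, Princeton University Press, 2014.

\bibitem{Wyman}
E.~L. Wyman, \emph{Triangles and triple products of Laplace eigenfunctions}, J. Funct. Anal. \textbf{282} (2022); arXiv:2103.03336.

\bibitem{WXZ}
E.~L. Wyman, Y.~Xi, and Y.~Zhang, \emph{Polygons and multi-product of eigenfunctions}, arXiv:2602.04664.

\bibitem{Zelditch}
S.~Zelditch, \emph{Pluri-potential theory on Grauert tubes of real analytic Riemannian manifolds, I}, in Spectral Geometry, Proc. Sympos. Pure Math. 84, Amer. Math. Soc., 2012.

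\end{thebibliography}

\end{document}
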